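# The center of the unit: a short proof of the deformation theorem for $\mathbb E_n$-monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Chen proved that deformations of a compactly generated $\mathbb E_n$-monoidal $k$-linear category $C$ are controlled by the fiber of $\operatorname{End}_{Z(C)}(1)\to\operatorname{End}_C(1)$, and gave conditions under which they form a formal moduli problem. We give a short proof that uses no $(\infty,n)$-categories, no descent, and no earlier theorem on deformations of categories. The main observation is that this fiber comes from the center of the unit arrow $\mathrm{Mod}_k\to C$. The proof also weakens the hypotheses.

## 1. The theorem

Let $k$ be a field and $n\ge0$. "Category" means $\infty$-category, and grading is homological. Let $\mathcal V$ be the symmetric monoidal category of presentable $k$-linear categories, with unit $\mathbf 1=\mathrm{Mod}_k$. Put
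$$\mathcal W=\mathrm{Alg}_{\mathbb E_n}(\mathcal V).$$
The unit $\mathbf 1$ is initial in $\mathcal W$.

For an $\mathbb E_{n+2}$-algebra $A$ over $k$, write $\mathcal A=\mathrm{LMod}_A$, and similarly for other letters. By Dunn additivity, $\mathcal A$ is an associative algebra in $\mathcal W$. The $A$-linear $\mathbb E_n$-monoidal categories form the category
$$\mathcal W_A=\mathrm{RMod}_{\mathcal A}(\mathcal W)\simeq\mathrm{Alg}_{\mathbb E_n}(\mathrm{RMod}_{\mathcal A}(\mathcal V)).$$
Both sides are the fiber over $\mathcal A$ of $\mathrm{RMod}(\mathrm{Alg}_{\mathbb E_n}\mathcal V)\simeq\mathrm{Alg}_{\mathbb E_n}(\mathrm{RMod}\,\mathcal V)$.

The algebra $A$ is *Artin* if it is connective, $\pi_*A$ is finite-dimensional, and $\pi_0A$ is local with residue field $k$. In that case an $A$-linear category $M$ has a *reduction* $\overline M=M\otimes_{\mathcal A}\mathbf 1$.

Fix $C\in\mathcal W$ whose underlying category is compactly generated. For Artin $A$, let
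$$X(A)=\{\,M\in\mathcal W_A\text{ compactly generated, with an equivalence }\overline M\simeq C\text{ in }\mathcal W\,\}.$$
This space-valued functor is called $\mathbb E_n\mathrm{CatDef}^c_C$ in [C].

Call a pullback $A=A_0\times_{A_{01}}A_1$ of Artin algebras *admissible* if both maps to $A_{01}$ are surjective on $\pi_0$. A functor $Y$ with $Y(k)\simeq *$ is *$r$-proximate* if
$$Y(A)\to Y(A_0)\times_{Y(A_{01})}Y(A_1)$$
is $(r-2)$-truncated for every admissible square. A *formal moduli problem* is a $0$-proximate functor. We write $Y\to LY$ for the universal map to a formal moduli problem.

The category $C$ is *tame* if, for all compact $x,y$, we have $\mathrm{Ext}^i(x,y)=0$ for $i\gg0$. An object $x$ is *unobstructible* if it is compact and $\mathrm{Ext}^i(x,x)=0$ for $i\ge2$. Let $\mathfrak D$ denote $\mathbb E_{n+2}$-Koszul duality, let $Z(C)$ be the $\mathbb E_n$-center of $C$, and put
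$$T=\operatorname{fib}\big(\operatorname{End}_{Z(C)}(1)\to\operatorname{End}_C(1)\big).$$

**Theorem.**

1. $X$ takes essentially small values and is $2$-proximate.
2. The nonunital $\mathbb E_{n+1}$-algebra $T$ and its map to $\operatorname{End}_{Z(C)}(1)$ have a canonical $\mathbb E_{n+2}$-refinement, and
$$LX\simeq\operatorname{Map}_{\mathrm{Alg}_k^{(n+2),\mathrm{aug}}}\big(\mathfrak D(-),\,k\oplus T\big).$$
3. If $C$ is tame, then $X$ is $1$-proximate.
4. Suppose that $C$ is tame and generated by unobstructible objects, and that its compact objects include the unit and are closed under tensor products. Then $X$ is a formal moduli problem.

For $n=0$, omit all mention of tensor products of objects. A rigid category satisfies the last hypothesis of (4): its unit is compact, and its multiplication has a colimit-preserving right adjoint. So the theorem contains all of [C, Theorem A].

### Previous results

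Lurie treated categories without monoidal structure [X, §5.3], [SAG, §16.6], and announced the monoidal case in [ICM, 9.20]. Francis [Fr] obtained the analogous fiber sequence for $\mathbb E_n$-algebras. Blanc, Katzarkov and Pandit [BKP] treated a category with an object, which is the case $n=0$. D. Chen [DC] extended this to presentable $(\infty,n)$-categories and related it to monoidal deformations. More recently, Farr [Fa] studied centers of algebras over Koszul operads, and Iwanari [Iw] studied deformations of $t$-structured higher categories. These are different deformation problems.

The only earlier proof of the full statement that I know is that of Y. Chen [C]. It assumes characteristic zero, and rigidity in (3) and (4). It deloops $C$ to a presentable $(\infty,n+1)$-category and applies [DC]. It then returns to $C$ using iterated Morita theory, descent along $A\to k$, and Francis's description of centers of module categories. For (3) and (4) it invokes the gluing theorems of [SAG, §§16.6.8–16.6.10] and descent for rigidity.

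### What is new

* The $\mathbb E_{n+2}$-structure on $T$ comes from a single mapping-space formula (Proposition 1), independently of deformation theory. By part (2) and Lurie's classification of formal moduli problems, it agrees with the structure in [C].
* Part (2) is reduced, for all $n$ at once, to the full faithfulness of one functor (Proposition 2). No delooping is needed.
* Parts (1), (3) and (4) are proved directly from a finite filtration and Milnor patching.
* The characteristic is arbitrary, (3) needs no rigidity, and (4) needs no duals.

The comparison map of §3 is modelled on Lurie's in [X, §5.3]. The ideas of gluing compact objects and lifting unobstructible ones in §5 are also his. Hochschild cohomology of an arrow goes back to Gerstenhaber and Schack [GS].

## 2. Standard inputs

We use the following foundational facts. None concerns deformations of categories.

**(F1) Modules** [HA, §4.8.5, 5.1.2.6]. The functor $R\mapsto\mathrm{LMod}_R$ from $\mathbb E_{r+1}$-algebras to $\mathrm{Alg}_{\mathbb E_r}(\mathcal V)$ is symmetric monoidal and fully faithful. Its right adjoint is $D\mapsto\operatorname{End}_D(1)$. In particular, it commutes with bar constructions.

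**(F2) Centers** [HA, 5.3.1.8]. Let $\mathcal M$ be tensored over $\mathcal W$. The *centralizer* $\mathfrak Z(f)\in\mathcal W$ of a map $f:U\to U'$ in $\mathcal M$ is defined by
$$\operatorname{Map}_{\mathcal W}(S,\mathfrak Z(f))\simeq\operatorname{Map}_{U/}(S\otimes U,U').$$
If $\mathfrak Z(\mathrm{id}_U)$ exists, it underlies an algebra $Z(U)\in\mathrm{Alg}(\mathcal W)$, the *center* of $U$. Algebra maps $\mathcal B\to Z(U)$ classify left $\mathcal B$-module structures on $U$.

**(F3) Computing centralizers** [HA, 5.3.1.30]. Every map $f:P\to Y$ in $\mathcal W$ has a centralizer. A map $S\otimes P\to Y$ under $P$ exhibits $S$ as $\mathfrak Z(f)$ if and only if it exhibits the underlying category of $S$ as the morphism object $\operatorname{Mor}_P(P,Y)\in\mathcal V$ of $\mathbb E_n$-$P$-modules. In particular, $Z(C)$ is the usual $\mathbb E_n$-center.

**(F4) Koszul duality.**

* (a) For an augmentation $e:P\to\mathbf 1$ in $\mathcal W$, the underlying category of the Koszul dual $\mathfrak Z(e)$ is $\operatorname{Fun}^L_k(\mathrm{Bar}^nP,\mathbf 1)$, naturally in $P$ [HA, §5.2.5], [X, §4.4].
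* (b) For an augmented $\mathbb E_{n+2}$-algebra $B$, we have $\operatorname{Map}(R,\mathfrak DB)\simeq\operatorname{Map}_{B/}(R\otimes B,k)$. If $A=k\oplus k[m]$ with $m\ge0$, then $\mathfrak DA$ is free on $k[-m-n-2]$, and $A\to\mathfrak D\mathfrak DA$ is an equivalence [X, 4.4.5, 4.5.6].
* (c) $\mathrm{Bar}(\mathrm{Free}_{\mathbb E_{r+1}}V)\simeq\mathrm{Free}_{\mathbb E_r}(V[1])$ as augmented $\mathbb E_r$-algebras [HA, §5.2.2], [AF].

**(F5) Formal moduli problems** [X, 1.1.15, 1.2.10, 4.0.8, 4.5.1, 5.1.9].

* (a) For an augmented $\mathbb E_{n+2}$-algebra $H$, the functor $\Psi_H=\operatorname{Map}^{\mathrm{aug}}(\mathfrak D(-),H)$ is a formal moduli problem.
* (b) A map of formal moduli problems is an equivalence if it is one on each $k\oplus k[m]$.
* (c) If $Y$ is $2$-proximate, then $Y\to LY$ is $0$-truncated.
* (d) Every Artin algebra is built from $k$ by finitely many *elementary* pullbacks $A=A_0\times_{k\oplus k[m]}k$ with $m\ge1$. It suffices to check the formal moduli condition on these squares.

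To deal with size in (F3) and (F4a), apply the cited results in a larger universe to all cocomplete $k$-linear categories. The full subcategory $\mathcal V$ is closed under tensor products, internal Homs, and small limits and colimits (see [St, §5.1]), so the resulting objects lie in $\mathcal V$.

We also use that compactly generated categories are dualizable in $\mathcal V$ [SAG, §D.7]. Limits and geometric realizations in $\mathcal W$ and $\mathcal W_A$ are computed in $\mathcal V$. In particular, **a fully faithful morphism in $\mathcal W$ or $\mathcal W_A$ is a monomorphism**, since its diagonal is an equivalence.

## 3. The controlling algebra

### The center of the unit

Regard the unit $u:\mathbf 1\to C$ as an object of $\operatorname{Fun}(\Delta^1,\mathcal W)$, which is tensored over $\mathcal W$ objectwise.

**Proposition 1.** *The center $Z(u)$ exists, and its underlying object in $\mathcal W$ is $\mathbf 1\times_CZ(C)$. Both projections are maps of algebras in $\mathcal W$.*

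*Proof.* A map of arrows is a commutative square. Since $\mathbf 1$ is initial,
$$\operatorname{Map}_{u/}(S\otimes u,u)\simeq\operatorname{Map}(S,\mathbf 1)\times_{\operatorname{Map}(S,C)}\operatorname{Map}_{C/}(S\otimes C,C).$$
The right side is represented by $\mathbf 1\times_CZ(C)$, so (F2) applies. The actions of $Z(u)$ on the source and target of $u$ give algebra maps to $Z(\mathbf 1)=\mathbf 1$ and to $Z(C)$. These are the two projections. ∎

Put $H=\operatorname{End}_{Z(u)}(1)$. It is an augmented $\mathbb E_{n+2}$-algebra with an $\mathbb E_{n+2}$-map to $\operatorname{End}_{Z(C)}(1)$. Since $\operatorname{End}(1)$ preserves limits, the underlying $\mathbb E_{n+1}$-algebra of $H$ is
$$k\times_{\operatorname{End}_C(1)}\operatorname{End}_{Z(C)}(1)=k\oplus T.$$
This is the refinement asserted in part (2).

Let $B$ be an augmented $\mathbb E_{n+2}$-algebra. Put $\mathcal M=\mathrm{LMod}_{\mathcal B}(\mathcal W)$, and let $K\in\mathcal M$ be $\mathbf 1$ with $\mathcal B$ acting through the augmentation. By (F1) and (F2), an augmented map $B\to H$ is an action of $\mathcal B$ on $u$ whose source is identified with $K$. That is,
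$$\operatorname{Map}^{\mathrm{aug}}(B,H)\simeq(\mathcal M_{K/})^\simeq\times_{\mathcal W^\simeq}\{C\}.\tag{3.1}$$

### The comparison map

A pairing $A\otimes B\to k$ extending the augmentations gives an action of $\mathcal A$ on the object $K\in\mathcal M$. Since $\mathcal A$ is initial in $\mathcal W_A$, we obtain a functor
$$\Phi:\mathcal W_A\to\mathcal M_{K/},\qquad M\longmapsto\big(K=\mathcal A\otimes_{\mathcal A}K\to M\otimes_{\mathcal A}K\big).$$
The underlying object of $M\otimes_{\mathcal A}K$ is $\overline M$. Taking $B=\mathfrak DA$ and using (3.1) gives
$$\theta_A:X(A)\to\Psi_H(A).$$

This map is natural in $A$. Indeed, an arrow $f:A\to A'$ gives a pairing $A\otimes\mathfrak DA'\to k$, functorially in $f$ as an object of the twisted arrow category. The relative tensor product is jointly functorial in the algebra and the two modules. Hence $(f,M)\mapsto\Phi(M)$ is a functor, over the twisted arrow category, from the left fibration with fibers $X(A)$ to the right fibration with fibers $\Psi_H(A')$. Such a functor is a point of the end $\int_A\operatorname{Map}(X(A),\Psi_H(A))$, that is, a natural transformation [GHN, §5].

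**Proposition 2.** *For $A=k\oplus k[m]$, the map $\Omega^2\theta_A$, based at the trivial deformation $C\otimes\mathcal A$, is an equivalence.*

*Proof.* Let $B=\mathfrak DA$. The map $\theta_A$ is obtained from $\Phi^\simeq$ by taking fibers over $C\in\mathcal W^\simeq$ and restricting to a union of components. So it suffices to show that
$$\operatorname{Map}_{\mathcal W}(C,C\otimes\mathcal A)\simeq\operatorname{Map}_{\mathcal W_A}(C\otimes\mathcal A,C\otimes\mathcal A)\xrightarrow{\ \Phi\ }\operatorname{Map}_{K/}(C\otimes K,C\otimes K)\tag{3.2}$$
is a monomorphism, since it then induces an equivalence on loops at the identity.

*Step 1: the center of $K$.* Let $P=\mathbf 1\otimes_{\mathcal B}K=\mathrm{Bar}\,\mathcal B$, with its augmentation $e:P\to\mathbf 1$. The functor $Y\mapsto Y\otimes K$ from $\mathcal W$ to $\mathcal M$ is restriction along $\mathcal B\to\mathbf 1$. Its left adjoint is $\mathbf 1\otimes_{\mathcal B}-$, and the adjunction commutes with tensoring by objects of $\mathcal W$. Therefore
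$$\operatorname{Map}_{K/}(S\otimes K,Y\otimes K)\simeq\operatorname{Map}_{P/}(S\otimes P,Y)\simeq\operatorname{Map}_{\mathcal W}\big(S,\mathfrak Z(P\xrightarrow{e}\mathbf 1\to Y)\big).\tag{3.3}$$
Taking $Y=\mathbf 1$ and applying (F2), we see that $K$ has a center $\mathcal D$, with underlying object $\mathfrak Z(e)$. The action of $\mathcal A$ on $K$ is classified by an algebra map
$$j:\mathcal A\to\mathcal D.$$

*Step 2: the map (3.2) is composition with $C\otimes j$.* Since $C$ is dualizable, the canonical map
$$C\otimes\operatorname{Mor}_P(P,\mathbf 1)\to\operatorname{Mor}_P(P,C\otimes\mathbf 1)$$
is an equivalence. By (F3), tensoring $\mathcal D\otimes P\to\mathbf 1$ with $C$ therefore exhibits $C\otimes\mathcal D$ as $\mathfrak Z(P\to\mathbf 1\to C)$. By (3.3), the map
$$\operatorname{Map}_{\mathcal W}(C,C\otimes\mathcal D)\to\operatorname{Map}_{K/}(C\otimes K,C\otimes K),\qquad g\mapsto(C\otimes\mathrm{act}_{\mathcal D})\circ(g\otimes K),$$
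is an equivalence. By the definition of $\Phi$, the map (3.2) is given by the same formula with $\mathcal A$ in place of $\mathcal D$. As $\mathcal A$ acts through $j$, the claim follows.

*Step 3: $j$ is an equivalence on endomorphisms of the unit.* Let $R$ be an $\mathbb E_{n+2}$-algebra. An action of $\mathcal R$ on $K$ is an action of $\mathcal R\otimes\mathcal B$ on $\mathbf 1$ extending that of $\mathcal B$. So (F1) and (F2) give
$$\operatorname{Map}(R,\operatorname{End}_{\mathcal D}(1))\simeq\operatorname{Map}(\mathcal R,\mathcal D)\simeq\operatorname{Map}_{\mathcal B/}(\mathcal R\otimes\mathcal B,\mathbf 1)\simeq\operatorname{Map}_{B/}(R\otimes B,k).$$
Thus $\operatorname{End}_{\mathcal D}(1)\simeq\mathfrak DB$. The map $A\to\operatorname{End}_{\mathcal D}(1)$ induced by $j$ classifies the pairing $A\otimes B\to k$, so it is the biduality map. It is an equivalence by (F4b).

*Step 4: the unit of $\mathcal D$ is compact.* By (F1) and (F4b,c), we have $\mathrm{Bar}^nP\simeq\mathrm{LMod}_E$, where
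$$E=\mathrm{Bar}^{n+1}B\simeq\mathrm{Free}_{\mathbb E_1}(k[-m-1]).$$
By (F4a), the underlying category of $\mathcal D$ is $\mathrm{RMod}_E$. Naturality of (F4a) for $e:P\to\mathbf 1$ identifies the unit of $\mathcal D$ with the augmentation module $k$. This module is compact, because it is the cofiber of a map $E[-m-1]\to E$.

*Conclusion.* By Steps 3 and 4, $j$ sends the compact generator $A$ to a compact object and is an equivalence on its endomorphisms. Hence $j$ is fully faithful, and its right adjoint preserves colimits. That adjoint is then $k$-linear, because $\mathrm{Mod}_k$ is generated by its unit. Tensoring the adjunction with $C$ shows that $C\otimes j$ is fully faithful, hence a monomorphism. By Step 2, so is (3.2). ∎

**Proof of part (2).** We use part (1), which is proved independently in §4. By (F5a), $\theta$ factors as $X\to LX\to\Psi_H$. By (F5c), the first map is an equivalence on $\Omega^2$. Every formal moduli problem $Y$ satisfies
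$$Y(k\oplus k[m])\simeq\Omega^2Y(k\oplus k[m+2]).$$
So Proposition 2 shows that $LX\to\Psi_H$ is an equivalence on each $k\oplus k[m]$. Now apply (F5b). ∎

## 4. Reduction and 2-proximity

Let $A$ be Artin and let $M$ be an $A$-linear category, meaning a right $\mathcal A$-module in $\mathcal V$. Write $\hom(x,y)\in\mathcal A$ for its mapping objects and $x\mapsto\bar x$ for the functor $M\to\overline M$. "Generate" means generate under shifts and colimits.

For $f:A\to A'$, restriction of scalars preserves colimits and is $\mathcal A$-linear; the projection formula can be checked on the generator $A$. Tensoring with $M$ shows that $f^*:M\to M\otimes_{\mathcal A}\mathcal A'$ has a colimit-preserving right adjoint $f_*$, with $f_*f^*y=y\otimes A'$. So $f^*$ preserves $\lambda$-compact objects for every regular cardinal $\lambda$. Its image generates, so it takes compact generators to compact generators. Moreover,
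$$\hom(f^*x,f^*y)\simeq\hom(x,y\otimes A').\tag{4.1}$$
If $x$ is compact, then $\hom(x,y\otimes-)$ preserves colimits, and so
$$\hom(f^*x,f^*y)\simeq A'\otimes_A\hom(x,y).\tag{4.2}$$

**Lemma 3.**

* (a) *$\hom(x,y)$ has a finite filtration, natural in $y$, whose quotients are shifts of $\hom(\bar x,\bar y)$.*
* (b) *Reduction is conservative, and $x$ is $\lambda$-compact if and only if $\bar x$ is.*
* (c) *A set of compact objects generates $M$ if their reductions generate $\overline M$.*

*Proof.* (a) Refine the Postnikov filtration of the module $A$ by composition series. This gives a finite filtration whose quotients are shifts of $k$. Apply $\hom(x,y\otimes-)$ and (4.1).

(b) If $\bar y=0$, then $\hom(y,y)=0$ by (a), so $y=0$. If $\bar x$ is $\lambda$-compact, then each quotient in (a) preserves $\lambda$-filtered colimits in $y$, so $x$ is $\lambda$-compact. The converse was noted above.

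(c) Suppose that $\hom(x,y)=0$ for all $x$ in the set. By (4.2), $\hom(\bar x,\bar y)=0$ for all these $x$. Hence $\bar y=0$, and $y=0$ by (b). ∎

For an admissible square, consider base change
$$F:\mathcal W_A\to\mathcal W_{A_0}\times_{\mathcal W_{A_{01}}}\mathcal W_{A_1}.$$
Its right adjoint is $G(M_\bullet)=M_0\times_{M_{01}}M_1$. Restrict $F^\simeq$, in source and target, to compactly generated categories whose reduction is equivalent to $C$. Call the resulting map of spaces $F^c$. The map
$$X(A)\to X(A_0)\times_{X(A_{01})}X(A_1)$$
is a base change of $F^c$, so it suffices to study $F^c$.

**Proof of part (1).** The square of algebras is also a pullback of $A$-modules. Applying $\hom(x,y\otimes-)$ to it and using (4.1) shows that the unit
$$\eta:M\to GFM$$
is fully faithful. Hence $\eta$ is a monomorphism, and so is
$$\operatorname{Map}(M',M)\to\operatorname{Map}(M',GFM)\simeq\operatorname{Map}(FM',FM).$$
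Thus $F^c$ induces monomorphisms on path spaces, which means that it is $0$-truncated. Clearly $X(k)\simeq *$.

For smallness, let $\kappa$ be an infinite cardinal bounding the number of equivalence classes of compact objects of $C$ and the sizes of their Ext groups. Given $M\in X(A)$, choose one lift of each such class that has a lift. By Lemma 3, these are at most $\kappa$ compact generators of $M$, with Ext groups of size at most $\kappa$. So the underlying stable categories $M$ fall into a small set of equivalence classes.

Next choose an uncountable regular $\lambda$ such that the $\lambda$-compact objects of $C$ include the unit and are closed under tensor products. By Lemma 3(b), the same holds in every $M$. The actions of $\lambda$-compact $k$-modules and $A$-modules also preserve these objects. So the linear and monoidal structures, and the equivalence $\overline M\simeq C$, live in the category of $\lambda$-compactly generated categories and left adjoints preserving $\lambda$-compact objects. That category is locally small, so $X(A)$ is essentially small. ∎

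## 5. Gluing in the tame case

Fix an admissible square. We first recall Milnor patching (compare [SAG, §16.2]), with its proof.

**Lemma 4.** *Let $N_i$ be bounded-below $A_i$-modules, for $i=0,1$, with a common base change $N_{01}$ to $A_{01}$. Put $N=N_0\times_{N_{01}}N_1$. Then each map $A_i\otimes_AN\to N_i$ is an equivalence.*

*Proof.* Let $J_i$ be the cofiber of this map, for $i\in\{0,1,01\}$. These modules are bounded below and compatible with base change. The pullback of the modules $A_i\otimes_AN$ is $N$, so the pullback of the $J_i$ is zero. Thus $J_0\oplus J_1\to J_{01}$ is an equivalence.

Suppose $J_0\oplus J_1\ne0$, and let $d$ be its lowest nonzero degree. For $i=0,1$ we have
$$\pi_dJ_{01}=\pi_0A_{01}\otimes_{\pi_0A_i}\pi_dJ_i,$$
so $\pi_dJ_i\to\pi_dJ_{01}$ is surjective. Each summand of $\pi_dJ_0\oplus\pi_dJ_1$ is therefore the whole sum. Both summands vanish, a contradiction. ∎

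Assume now that $C$ is tame. Let $M_\bullet$ be a point of the target of $F^c$, and put $Q=G(M_\bullet)$. Let $Q^c\subset Q$ consist of the objects whose components are compact. These are compact in $Q$, since finite limits commute with filtered colimits. Let $Q^\circ\subset Q$ be the subcategory they generate. It is $A$-linear, because $\mathcal A$ is generated by its unit.

**Lemma 5.** *The functors $Q^\circ\otimes_{\mathcal A}\mathcal A_i\to M_i$ and $\overline{Q^\circ}\to C$ are fully faithful.*

*Proof.* Let $x,y\in Q^c$. The modules $N_i=\hom(x_i,y_i)$ are bounded below by tameness and Lemma 3(a). They are compatible with base change by (4.2), and their pullback is $\hom_Q(x,y)$. Lemma 4 gives
$$A_i\otimes_A\hom_Q(x,y)\simeq\hom(x_i,y_i),\qquad\text{hence}\qquad k\otimes_A\hom_Q(x,y)\simeq\hom(\bar x_0,\bar y_0).$$
By (4.2), each functor is therefore an equivalence on mapping objects between compact generators. It also takes these generators to compact objects, so it is fully faithful. ∎

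**Proof of part (3).** Let $M\in\mathcal W_A$ be compactly generated, with an equivalence $FM\simeq M_\bullet$. The fully faithful functor $\eta:M\to Q$ takes compact objects into $Q^c$. The reductions of these objects generate $C$, so by Lemma 5 they generate $\overline{Q^\circ}$. By Lemma 3(c), the objects themselves generate $Q^\circ$. Hence
$$\eta:M\xrightarrow{\ \sim\ }Q^\circ.\tag{5.1}$$

Now let $M'$ also be compactly generated, with an equivalence $\alpha:FM'\simeq FM$. By (5.1), $M'$ and $M$ embed in $Q$ with the same image. So both projections from $M'\times_QM$ are equivalences in $\mathcal W_A$. This gives an equivalence $M'\simeq M$ over $Q$, which lifts $\alpha$ by adjunction. The monomorphisms on path spaces found in §4 are therefore equivalences, and $F^c$ is $(-1)$-truncated. ∎

**Lemma 6.** *Let $x\in C$ be unobstructible.*

* (a) *For an elementary square $A=A_0\times_{k\oplus k[m]}k$, every lift $x_0\in M_0$ of $x$ extends to an object of $Q^c$.*
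* (b) *The object $x$ lifts to every compactly generated deformation of $C$ over an Artin algebra.*

*Proof.* (a) Here $M_1=C$. Let $y,y'\in M_{01}$ be the images of $x_0$ and $x$. Both reduce to $x$. The cofiber sequence $k[m]\to A_{01}\to k$ and (4.1) give an exact sequence
$$\pi_0\hom(y,y')\to\mathrm{Ext}^0(x,x)\to\mathrm{Ext}^{m+1}(x,x).$$
The last group vanishes because $m\ge1$. So $\mathrm{id}_x$ lifts to a map $y\to y'$. By Lemma 3(b), this map is an equivalence and $x_0$ is compact. Thus $(x_0,x,y\simeq y')$ lies in $Q^c$.

(b) Induct on the number of elementary pullbacks needed to build $A$; the case $A=k$ is trivial. Given $M\in X(A)$, take $M_\bullet=FM$ for the last pullback. By induction $x$ lifts to $M_0$. By (a) it lifts to $Q^c$, and by (5.1) it lifts to $M$. ∎

**Proof of part (4).** By part (3) and (F5d), it suffices to show that $F^c$ is surjective on components for elementary squares. Let $M_\bullet$ be a point of its target.

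By Lemma 3(b), the compact objects of each $M_i$ include the unit and are closed under tensor products. So $Q^c$, and hence $Q^\circ$, contains the unit and is closed under tensor products. Thus $Q^\circ$ is a compactly generated subobject of $Q$ in $\mathcal W_A$. Its inclusion is adjoint to a map $FQ^\circ\to M_\bullet$.

The components of this map are fully faithful by Lemma 5. By Lemma 6, their images contain compact lifts of all unobstructible objects of $C$. These lifts generate $M_i$ by Lemma 3(c). Hence $FQ^\circ\simeq M_\bullet$, which completes the proof of the theorem. ∎
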